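\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}
\title[Powers and products of varieties of $\Kn$ type]{The Tate Conjecture for Powers and Products of Hyperk\"ahler Varieties of $\Kn$ Type Over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

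\begin{abstract}
We prove the Tate conjecture in every codimension for ordinary excellent varieties of $\Kn$ type over finite fields of odd characteristic, and for all their powers. The integer $n$ is arbitrary. We also treat certain varieties of higher height and, in all characteristics, products of any number of varieties of $\Kn$ type and cubic fourfolds whose Frobenius polynomials are general and pairwise distinct, in an explicit sense.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements and characteristic $p$, and let $\bar k$ be its algebraic closure. If $Z$ is a smooth projective variety over $k$ and $\ell\ne p$ is a prime, then the geometric Frobenius $F$ acts on $H^{2m}(\bar Z,\Ql)(m)$, where $\bar Z=Z\times_k\bar k$. The vectors fixed by $F$ are the \emph{Tate classes}. The Tate conjecture \cite{T1} predicts that they are linear combinations of classes of algebraic cycles. One also expects $F$ to be semisimple. We say that $Z$ satisfies the \emph{full Tate conjecture} if both statements hold for all $m$ and $\ell$, over every finite extension of $k$. In that case homological and numerical equivalence agree on $Z$, and the orders of the poles of its zeta function at the points $q^{-m}$ are the ranks of its groups of cycles modulo numerical equivalence \cite[Th.~2.9]{T2}.

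The Tate conjecture is known for K3 surfaces and, in odd characteristic, for cubic fourfolds; see \cite{N,NO,L,Ch,MP,IIK1}. Zarhin proved it for all powers of an ordinary K3 surface \cite{Z1,Z2} and of an ordinary cubic fourfold \cite{Z3}. Ito, Ito and Koshikawa proved it for the square of every K3 surface and for all powers of a neat one \cite{IIK1,IIK2}. For abelian varieties it is a consequence of the recent preprint \cite{O}.

The higher-dimensional analogues of K3 surfaces are the hyperk\"ahler varieties. Those of \emph{$\Kn$ type} are the deformations of the Hilbert scheme of $n$ points on a K3 surface. They have dimension $2n$, and the variety of lines on a cubic fourfold is an example with $n=2$. Their reductions modulo $p$ were studied by Charles \cite{Ch}, who proved the Tate conjecture for divisors under restrictions on $p$, and by Yang \cite{Y}. Recently Fu, Huang and Li \cite{FHL} proved the conjecture in all codimensions for \emph{supersingular} excellent reductions with $p>2n$. They lift such a variety to a moduli space of twisted sheaves on a K3 surface. A variety of Picard number one has no lifting of this kind.

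The purpose of this paper is to treat varieties of finite height. Our first result (Theorem \ref{powers}) is that \emph{all powers of an ordinary excellent variety of $\Kn$ type satisfy the full Tate conjecture, for every $n$ and every odd $p$}. Excellence (Definition \ref{type}) holds for all but finitely many reductions of a variety over a number field. It follows that, after a finite extension of that field, the conclusion holds at a set of primes of density one (Corollary \ref{density}). The theorem also covers some higher heights, for example the heights $3,5,7,9$ when the geometric Picard number is one and $p\ge 11$.

Our second result (Theorem \ref{products}) concerns products with different factors, in any characteristic. Let each factor be a cubic fourfold or a variety of $\Kn$ type, and consider the polynomial of degree $22$ of Frobenius on its primitive $H^4$ or $H^2$ respectively. \emph{The full Tate conjecture holds for every product of powers of these varieties, provided that the polynomials are irreducible, define fields with no imaginary quadratic subfield, and stay pairwise distinct over all finite extensions of $k$.} The heights are otherwise unrestricted. The corresponding result of \cite{Z3} deals with a product of two ordinary cubic fourfolds having different numbers of algebraic classes.

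We do not prove the conjecture for all varieties of $\Kn$ type. The Frobenius eigenvalues may satisfy multiplicative relations for which we have no cycles; see Remark \ref{left}.

The plan of the proof is Zarhin's: multiplicative independence of the eigenvalues forces all Tate classes to come from divisors and graphs of Frobenius. In Section \ref{poly} we prove the independence statements, including one for several polynomials at once. The cohomology of a variety of $\Kn$ type is not generated by $H^2$ when $n\ge3$. In Section \ref{coh} we deduce from the work of Charles and Markman \cite{CM} that it is generated by images of $H^2$ under algebraic correspondences. Section \ref{div} adapts the method of Nygaard and Ogus \cite{N,NO} to produce the divisors. The main theorems are proved in Section \ref{main}.

We write $G=\Gal(\Qbar/\Q)$ and fix a $p$-adic valuation $w$ of $\Qbar$ with $w(q)=1$. The full Tate conjecture may be checked after a finite extension of $k$, and we make such extensions freely.

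\section{Polynomials of K3 type}
\label{poly}

\begin{defn}
A monic polynomial $P\in\Q[t]$ is \emph{of K3 type and height $h\ge1$} if it has the following properties.
\begin{enumerate}
\item[(i)] Its complex roots have absolute value $1$, are units outside $p$, and are not roots of unity.
\item[(ii)] Exactly $h$ of its roots, counted with multiplicity, have negative valuation. Their valuation is $-1/h$, and the corresponding factor of $P$ is a power of an irreducible polynomial over $\Q_p$.
\end{enumerate}
A polynomial is \emph{free} if its roots, with multiplicity, can be listed as $\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$ with $\alpha_1,\dots,\alpha_g$ multiplicatively independent.
\end{defn}

The case $h=1$ goes back to \cite{Z1}. For general $h$ the following facts are in \cite{YY,Ta}. By Kronecker's theorem, each irreducible factor of $P$ over $\Q$ has a root of negative valuation. So (ii) shows that $P$ is the $e$th power of an irreducible polynomial, for some $e$. Let $\alpha$ be a root. Then $E=\Q(\alpha)$ is a CM field and $\bar\alpha=\alpha^{-1}$. There is exactly one finite place $v$ of $E$ with $v(\alpha)<0$, and
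\begin{equation}
\label{local}
h=e\,[E_v:\Q_p].
\end{equation}

Suppose that $P$ is irreducible of degree $2g$. Let $V(P)$ be the $\Q$-vector space with one generator $[\beta]$ for each root $\beta$, and with relations $[\beta^{-1}]=-[\beta]$. It is a $g$-dimensional representation of a finite quotient of $G$, and complex conjugation acts as $-1$. We call the set of $g$ lines $\Q[\beta]$ the \emph{frame} of $V(P)$; the group $G$ permutes them transitively. There is a non-zero equivariant map
$$\mu:V(P)\to\Qbar^{\times}\otimes\Q,\qquad [\beta]\mapsto\beta\otimes1,$$
and $P$ is free if and only if $\mu$ is injective.

\begin{lem}
\label{prime}
Let $P$ be irreducible of K3 type and degree $2g$, where $g$ is an odd prime. Then one of the following holds.
\begin{enumerate}
\item[(a)] $V(P)$ is irreducible and $\End_GV(P)=\Q$.
\item[(b)] $E$ contains an imaginary quadratic field $K$, and $V(P)=V_1\oplus V_2$ with irreducible summands of dimensions $1$ and $g-1$. The group $\Gal(\Qbar/K)$ acts trivially on $V_1$, and $\mu(V_1)$ is spanned by $N_{E/K}(\alpha)\otimes1$.
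\end{enumerate}
\end{lem}

\begin{proof}
By transitivity, the image of $G$ contains an element $c$ of order $g$. It permutes the frame cyclically. Under $c$, the space $V(P)$ is therefore the sum of a fixed line $V_1$ and an irreducible subspace $V_2$ of dimension $g-1$. If $V(P)$ is irreducible under $G$, then $V_1$ is a vector space over the division algebra $\End_GV(P)$, and we get (a).

Otherwise $V_1$ and $V_2$ are both $G$-stable. The quadratic character by which $G$ acts on $V_1$ is odd. It occurs in the permutation representation on the roots, so it corresponds to an imaginary quadratic field $K\subset E$. The sum of the $[\beta]$ over the $g$ conjugates $\beta$ of $\alpha$ over $K$ is non-zero, since it involves each line of the frame once. It is fixed by $c$, because $c$ has odd order. Hence it spans $V_1$.
\end{proof}

\begin{thm}
\label{one}
Let $P$ be of K3 type, height $h$ and degree $2g$. Then $P$ is free in each of the following cases:
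\begin{enumerate}
\item[(i)] $h=1$;
\item[(ii)] $g$ is an odd prime, $h<g$, and $p$ splits in every imaginary quadratic subfield of $E$.
\end{enumerate}
The splitting condition in {\rm(ii)} is automatic if $h$ is odd.
\end{thm}

\begin{proof}
Case (i) is Zarhin's theorem \cite{Z1}. Here $e=1$, and for each root $\beta$ some conjugate of $w$ is negative at $\beta$ and zero at all roots other than $\beta^{\pm1}$. This gives the independence.

In case (ii), $e$ divides $g$ and $e\le h<g$, so $P$ is irreducible. In case (a) of Lemma \ref{prime} the non-zero map $\mu$ is injective. In case (b) we must show that $\mu$ kills neither summand. Since $p$ splits in $K$, the places $v$ and $\bar v$ lie over different places of $K$. Thus $N_{E/K}(\alpha)$ has negative valuation at the place below $v$, and $\mu(V_1)\ne0$. If $\mu(V_2)=0$, then a positive power of $\alpha$ lies in $K$. So $\alpha$ has negative valuation at every place of $E$ above $v|_K$, and $v$ must be the only such place. Then \eqref{local} gives $h\ge[E:K]=g$, a contradiction.

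Finally, if $p$ does not split in some quadratic subfield of $E$, then $[E_v:\Q_p]$ is even, and so is $h$.
\end{proof}

To handle several polynomials we show that, in degree $22$, the representation determines the frame.

\begin{lem}
\label{frame}
Let $P$ and $P'$ be irreducible of K3 type and degree $22$, and suppose that $V(P)$ is irreducible. Then every $G$-isomorphism $V(P)\to V(P')$ takes the frame to the frame.
\end{lem}

\begin{proof}
We identify both spaces with one space $V$ carrying two frames. Let $\Gamma$ be the image of $G$ in $\mathrm{GL}(V)$. The kernel of the action of $\Gamma$ on either frame is a normal $2$-subgroup. Its orbits on the other frame have a common size, which is a power of $2$ dividing $11$. So the two kernels are equal to the same group $D$, and $-1\in D$.

Suppose that $D\ne\{\pm1\}$. Partition the lines of a frame according to the character by which $D$ acts. This partition is $\Gamma$-invariant and has more than one part. Since $11$ is prime, the eleven characters are distinct. Both frames therefore consist of the eigenlines of $D$.

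Suppose that $D=\{\pm1\}$. As $\dim V$ is odd, $\Gamma=\{\pm1\}\times\Gamma_0$ with $\Gamma_0=\Gamma\cap\mathrm{SL}(V)$, and $\Gamma_0$ acts faithfully and transitively on each frame. Let $H\subset\Gamma_0$ be the stabilizer of a line of either frame, and let $\psi:H\to\{\pm1\}$ be its character on that line. Then $V$ is induced from $\psi$. Since $V$ is irreducible, $\psi$ does not extend to a homomorphism $\Gamma_0\to\{\pm1\}$.

A transitive group of degree $11$ is a subgroup of the affine group of $\mathbf F_{11}$, or one of $\mathrm{PSL}_2(\mathbf F_{11})$, $M_{11}$, $A_{11}$, $S_{11}$ \cite{BM}. In the affine case $H$ is a complement to the normal subgroup of order $11$, so $\psi$ extends. It also extends for $S_{11}$. For $\mathrm{PSL}_2(\mathbf F_{11})$ and $A_{11}$, the group $H$ is $A_5$ or $A_{10}$, and $\psi$ is trivial. Hence $\Gamma_0=M_{11}$.

The subgroups of index $11$ in $M_{11}$ are all conjugate to $M_{10}$, which has just one subgroup of index $2$. Thus each frame contains a line on which the same group $H$ acts by the same character $\psi$. By Frobenius reciprocity and Lemma \ref{prime}, $\psi$ occurs in $V$ only once. So the frames share a line, and by transitivity they coincide.
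\end{proof}

\begin{thm}
\label{many}
Let $P_1,\dots,P_s$ be irreducible polynomials of K3 type and degree $22$, of arbitrary heights. Assume that no field $\Q[t]/(P_i)$ contains an imaginary quadratic field. Assume also that, for $i\ne j$, no quotient of a root of $P_i$ by a root of $P_j$ is a root of unity. Then $P_1\cdots P_s$ is free.
\end{thm}

\begin{proof}
We must prove that $\sum\mu_i:\bigoplus V(P_i)\to\Qbar^\times\otimes\Q$ is injective. By Lemma \ref{prime}, each $V(P_i)$ is irreducible with endomorphism ring $\Q$. The kernel is the sum of its isotypic components, so we may assume that all $V(P_i)$ are isomorphic to one representation $V$. It then suffices to show that the maps $\mu_i:V\to\Qbar^\times\otimes\Q$ are linearly independent over $\Q$.

By Lemma \ref{frame} we can scale the identifications so that, for every $i$, the generators $[\beta]$ of $V(P_i)$ form the same set $\{\pm e_1,\dots,\pm e_{11}\}$. Consider the linear forms $u_i=w\circ\mu_i$ on $V$. They are invariant under the decomposition group $G_w$. Let $S_i$ be the set of lines of the frame on which $u_i$ is non-zero. By the definition of K3 type, $S_i$ is a single $G_w$-orbit, and $u_i(e_a)=\pm1/\#S_i$ whenever $\Q e_a\in S_i$.

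Suppose that $S_i$ meets $S_j$ for some $i\ne j$. Then $S_i=S_j$, and $G_w$-invariance gives $u_i=\epsilon u_j$ for a sign $\epsilon$. The image of $\mu_i-\epsilon\mu_j$ is $G$-stable and is killed by $w$. It is therefore killed by all finite valuations, and Kronecker's theorem shows that $\mu_i=\epsilon\mu_j$. Evaluating at $e_1$, we find roots of $P_i$ and $P_j$ whose quotient is a root of unity, contrary to the assumption.

So the non-empty sets $S_i$ are pairwise disjoint. The $u_i$ are then linearly independent, and so are the $\mu_i$.
\end{proof}

\section{Cohomology and correspondences}
\label{coh}

\begin{defn}
\label{type}
Let $n\ge2$. A smooth projective variety $X$ over $k$ is \emph{of $\Kn$ type} if $\bar X$ has a smooth projective lifting to a discrete valuation ring finite over $W(\bar k)$ whose generic fibre, under some embedding of its ground field in $\C$, is deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. We call $X$ \emph{excellent} if, in addition, it has the same Hodge numbers as that generic fibre and carries a nowhere degenerate $2$-form.
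\end{defn}

The terminology follows \cite{Y,FHL}, but we impose no condition on the polarization. If $Y$ is of $\Kn$ type over a number field, then spreading out shows that all but finitely many of its reductions are excellent.

For $X$ of $\Kn$ type we put $U(X)=H^2(\bar X,\Ql)(1)$. For a smooth cubic fourfold $X$ we put $U(X)=H^4(\bar X,\Ql)(2)$. In both cases $U(X)$ has dimension $23$ and contains a non-zero Tate class coming from a polarization. We write
$$\det(t-F\mid U(X))=(t-1)P_X(t).$$
Let $P_{X,\tr}$ be obtained from $P_X$ by removing all cyclotomic factors. These polynomials have rational coefficients, do not depend on $\ell$, and can be computed in crystalline cohomology \cite{KM}. Their roots have absolute value $1$ and are units outside $p$.

The Newton polygon of the twisted isocrystal lies on or above the Hodge polygon of a lifting \cite{F}. The latter has slopes $-1,0,1$ with multiplicities $1,21,1$. So the sum of the negative Newton slopes, with multiplicity, is at least $-1$. Each distinct negative slope contributes a negative integer to this sum. Hence either all slopes vanish, or there is a single negative slope $-1/h$, of multiplicity $h$.

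In the second case we say that $X$ has \emph{height} $h$, and that $X$ is \emph{ordinary} if $h=1$. The part of slope $-1/h$ is a simple isocrystal over $\bar k$, so $F$ generates a field over $\Q_p$ in its endomorphism algebra. It follows that $P_{X,\tr}$ is of K3 type and height $h$.

\begin{thm}
\label{gen}
Let $Y$ be a complex projective variety of $\Kn$ type.
\begin{enumerate}
\item[(i)] There are algebraic correspondences $\gamma_i:H^2(Y,\Q)\to H^{2i}(Y,\Q)$ whose images, together with the algebraic classes, generate the ring $H^*(Y,\Q)$.
\item[(ii)] There is an algebraic class on $Y\times Y$ which is a non-degenerate tensor in $H^2(Y,\Q)\otimes H^2(Y,\Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
The Lefschetz standard conjecture holds for $Y$ \cite[Th.~1.1]{CM}. So the inverse of the Lefschetz isomorphism $H^2\to H^{4n-2}$ and the K\"unneth projectors are algebraic. This gives (ii).

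For (i) we recall the following from \cite[\S\S3--6]{CM}, which builds on \cite{M1,M2}. There is a moduli space $M$ of stable sheaves with Mukai vector $v$ on a K3 surface $S$, of dimension $2n$ and with a universal sheaf. This sheaf induces a map $\phi':K(S)\to K(M)$ of rational topological $K$-groups. For a certain class $a\in H^2(M,\Q)$ put
$$\eta:K(S)\to H^*(M,\Q),\qquad \eta(x)=\ch(\phi'(x))\,e^{a}\sqrt{\td_M},$$
and let $\eta_i$ be the component of $\eta$ in $H^{2i}$. Let $\eta^\dagger$ be the adjoint of $\eta$ for the Mukai pairings; on $H^*(M,\Q)$ this pairing is the Poincar\'e pairing, up to a sign in each degree. Put $f=\eta\eta^\dagger$. The facts that we need are these.
\begin{enumerate}
\item[(a)] The images of the $\eta_i$ and the Chern classes of $M$ generate $H^*(M,\Q)$ \cite[Th.~6.3]{CM}.
\item[(b)] The class $\phi'(x)$ has rank zero exactly when $x^\vee\in v^\perp$, and on this hyperplane $x\mapsto c_1(\phi'(x))$ is Mukai's isomorphism onto $H^2(M,\Q)$ \cite[\S3]{CM}.
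\item[(c)] There is a smooth proper family joining $M$ to $Y$ along which $f$ is transported to an algebraic correspondence $f_Y$. Indeed, $f$ is expressed through Todd classes, the diagonal, and the class $\kappa(E^1)$ of Markman's sheaf \cite[proof of Cor.~6.2]{CM}, and this last class remains algebraic \cite[Th.~4.1]{CM}.
\end{enumerate}

By (b), the map $\eta_0\oplus\eta_1:K(S)\to H^0\oplus H^2$ is injective. Its adjoint, the restriction of $\eta^\dagger$ to $H^{4n}\oplus H^{4n-2}$, is therefore surjective. Hence
$$f\bigl(H^{4n}(M,\Q)\oplus H^{4n-2}(M,\Q)\bigr)=\eta(K(S)).$$
By (a), the Chern classes and the homogeneous components of the elements of this space generate the cohomology ring. This statement is preserved by parallel transport, so it holds for $Y$ and $f_Y$.

The components of the elements of $f_Y(H^{4n}(Y,\Q))$ are algebraic. If $L$ is an ample class, then $H^{4n-2}(Y,\Q)=L^{2n-2}H^2(Y,\Q)$. So we may take for $\gamma_i(x)$ the component of degree $2i$ of $f_Y(L^{2n-2}x)$.
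\end{proof}

\begin{cor}
\label{genp}
Let $X$ be a variety of $\Kn$ type or a smooth cubic fourfold over $k$. Then the $\ell$-adic cohomology ring of $\bar X$ is generated by algebraic classes and by the images of $U(X)$ under finitely many algebraic correspondences. Moreover, $U(X)\otimes U(X)$ contains a non-degenerate tensor $\lambda_X$ which is an algebraic class on $\bar X\times\bar X$.
\end{cor}

\begin{proof}
For $\Kn$ type, apply Theorem \ref{gen} to a lifting. The cycle classes involved are represented over the algebraic closure of its ground field, and they specialize to cycle classes on $\bar X$ and $\bar X\times\bar X$. For a cubic fourfold, all cohomology outside degree $4$ is spanned by powers of the hyperplane class, and we take for $\lambda_X$ the middle K\"unneth component of the diagonal.
\end{proof}

\section{The Tate conjecture for divisors}
\label{div}

The next theorem overlaps with the results of \cite{Ch}, and its proof follows \cite{N,NO}. We give it because we do not assume that $p>2n$, or that $p$ is prime to the degree of a polarization or to the discriminant of the Beauville--Bogomolov form.

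\begin{thm}
\label{divisors}
Let $X$ be an excellent variety of $\Kn$ type over $k$, of finite height $h<p-1$. Then the generalized eigenspaces of $F$ in $U(X)$ belonging to roots of unity are spanned by classes of divisors on $\bar X$. In particular, the Picard number of $\bar X$ is $23-\deg P_{X,\tr}$.
\end{thm}

\begin{proof}
Put $W=W(k)$ and $H=H^2_{\cris}(X/W)$. Let $\varphi$ be the semilinear Frobenius of $H$; we also write $F$ for its $W$-linear power.

The Hodge numbers of $X$ add up to its Betti numbers. So its crystalline cohomology is torsion-free and its Hodge spectral sequence degenerates. By Mazur's theorem \cite[\S8]{BO1}, $H$ has Hodge slopes $0,1,2$ with multiplicities $1,21,1$, and the Hodge filtration $\Fil^i$ of $H/pH$ is the image of $\varphi^{-1}(p^iH)$. The Newton--Hodge decomposition \cite{K} gives
$$H=H_-\oplus H_0\oplus H_+,$$
with slopes $1-1/h$, $1$, $1+1/h$. The line $\Fil^2$ lies in $H_+/pH_+$, and the hyperplane $\Fil^1$ does not contain $H_-/pH_-$.

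Let $L$ be the class of an ample line bundle on $X$. Comparison with the de Rham cohomology of the given lifting \cite{BO2} shows that Fujiki's relation holds on $H[1/p]$. That is, there is a unique symmetric bilinear form $b$ such that
\begin{equation}
\label{fujiki}
\int x^{2n}=b(x,x)^n\int L^{2n},\qquad b(L,L)=1,
\end{equation}
and $b$ is non-degenerate. By uniqueness, $b$ is defined over $W[1/p]$ and $\varphi/p$ is a semilinear isometry. Hence $H_+$ and $H_-$ are isotropic, are rationally dual to each other, and are orthogonal to $H_0$.

{\bf Step 1: an eigenvector.} Over $\bar k$, the crystal $(H_+,\varphi/p)$ is the Dieudonn\'e module of the one-dimensional formal group of height $h$. Its endomorphism ring is the maximal order of a division algebra. So the ring of integers $\mathcal O$ of the field $\Q_p[F|H_+]$ acts on $H_+$, and it preserves $\Fil^2$. Let $\mathcal O_0$ be its maximal unramified subring, $\varpi$ a uniformizer, and $d\le h$ the ramification index. Keeping $\mathcal O$ fixed, we enlarge $k$ so that $\mathcal O_0$ embeds in $W$.

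Now $H_+=\bigoplus_\tau H_\tau$, where $\tau$ runs over the embeddings $\mathcal O_0\to W$ and $H_\tau$ is free over $\mathcal O\otimes_{\mathcal O_0,\tau}W$. The line $\Fil^2$ lies in one $H_\tau/pH_\tau$ and is killed by $\varpi$. It is therefore spanned by $\varpi^{d-1}m$ for some $m\in H_\tau$.

For this $\tau$ put $R=\mathcal O\otimes_{\mathcal O_0,\tau}W$, and let $\pi\in R$ be the image of $\varpi$. Write the Eisenstein polynomial of $\pi$ over $W$ as $(T-\pi)f_1(T)$, so that $f_1\equiv T^{d-1}$ modulo $\pi$. Then
$$\omega=f_1(\varpi)(m\otimes1)\in H_+\otimes_WR$$
is an eigenvector of $\mathcal O$, hence of $F$, and its reduction modulo $\pi$ spans $\Fil^2$.

The elements of $H_-$ whose reduction is not in $\Fil^1$ span $H_-[1/p]$. We choose one of them, $u$, with $b(\omega,u)\ne0$.

{\bf Step 2: a formal lifting.} Since $d<p-1$, the ideal $\pi R$ has topologically nilpotent divided powers, and the induced divided powers on $\pi^jR/\pi^{j+1}R$ are trivial. For a lifting $X_j$ of $X$ to $R/\pi^j$ we thus have $H^2_{\dR}(X_j)=H\otimes R/\pi^j$. Its Hodge cohomology is free and commutes with base change, because $h^{r,s}(X)=0$ for odd $r+s$.

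The $2$-form $\sigma$ of $X$ identifies $T_X$ with $\Omega^1_X$. So $H^0(X,T_X)=H^2(X,T_X)=0$, and the liftings of $X_j$ to $R/\pi^{j+1}$ form a torsor under $H^1(X,T_X)$. By the Kodaira--Spencer formula, changing the lifting by $\xi$ moves the line $\Fil^2$ by $\pi^j$ times the contraction of $\xi$ with $\sigma$. This contraction is an isomorphism
$$H^1(X,T_X)\to H^1(X,\Omega_X^1)=\Fil^1/\Fil^2.$$
Since $H/pH=\Fil^1\oplus\, ku$, at each step we can correct the line $\Fil^2$ as we wish, up to a multiple of $u$. By induction we obtain a formal lifting $\mathfrak X$ over $R$ such that $\Fil^2H^2_{\dR}(\mathfrak X/R)$ is spanned by $\omega+tu$ for some $t\in\pi R$.

We have $(\omega+tu)^{n+1}\in\Fil^{2n+2}=0$. By \eqref{fujiki} it follows that $2t\,b(\omega,u)=0$, so $t=0$. If $x\in\Fil^1H^2_{\dR}(\mathfrak X/R)$, then $\omega^nx\in\Fil^{2n+1}=0$. On the other hand, by polarizing \eqref{fujiki} we see that $\int\omega^nxu^{n-1}$ is a non-zero multiple of $b(\omega,x)\,b(\omega,u)^{n-1}$. So over $K=R[1/p]$ the Hodge filtration is
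$$\Fil^2=K\omega,\qquad \Fil^1=\omega^\perp.$$
In particular, it is stable under $F$.

Since $L\in H_0\subset\Fil^1$, a power of the ample line bundle lifts to $\mathfrak X$ \cite[Th.~3.8]{BO2}. Thus $\mathfrak X$ is algebraizable. Let $Y$ be its generic fibre, and fix an embedding of $\bar K$ in $\C$. The variety $Y_\C$ has a symplectic form whose powers span all its holomorphic forms. It is therefore an irreducible hyperk\"ahler variety \cite[Prop.~A.1]{HN}, with $b_2=23$.

{\bf Step 3: Frobenius lifts.} Let $\Lambda$ be the primitive part of $H^2(Y_\C,\Q)(1)$, with its Beauville--Bogomolov form. We use the Kuga--Satake construction in the form established by Deligne and Andr\'e \cite{D,A}. After a finite extension of $K$, it gives an abelian variety $A$ over $K$ with good reduction, an algebra $C$ acting on $A$ up to isogeny, and an isomorphism of algebras and Hodge structures
\begin{equation}
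\label{KS}
C^+(\Lambda)\cong\End_C H^1(A_\C,\Q).
\end{equation}
Here $C^+$ is the even Clifford algebra. For every prime $l$, including $p$, this isomorphism is Galois equivariant after tensoring with $\Q_l$. In the Kuga--Satake Hodge structure, $\Fil^1H^1$ is the image of Clifford multiplication by the $2$-form, so that
\begin{equation}
\label{fil}
\Fil^1H^1=(\Fil^1\End_CH^1)\cdot H^1.
\end{equation}

We replace $k$ by the new residue field. Let $F_A$ be the Frobenius endomorphism of the reduction of $A$. The crystalline comparison theorem \cite{F} turns \eqref{KS} into an isomorphism of filtered Frobenius modules. By Step 2, the linear Frobenius preserves the filtration on the left-hand side. So conjugation by $F_A$ preserves the filtration on $\End_CH^1_{\dR}(A)$. By \eqref{fil}, $F_A$ preserves $\Fil^1H^1_{\dR}(A)$. It therefore lifts to $\End(A)\otimes\Q$ \cite[Th.~3.15]{BO2}.

{\bf Step 4: divisors.} It follows that the action of $F$ on $C^+(\Lambda)\otimes\Ql$, and hence on its subspace $\bigwedge^2\Lambda\otimes\Ql$, comes from an automorphism of rational Hodge structures. The representation of $\mathrm O(\Lambda)/\{\pm1\}$ on $\bigwedge^2\Lambda$ is faithful. Squaring defines a morphism of $\Q$-varieties $\mathrm O(\Lambda)/\{\pm1\}\to\mathrm O(\Lambda)$ which commutes with conjugation. So $F^2$ comes from a rational Hodge isometry of $\Lambda$. This isometry is semisimple, since it preserves a polarization.

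Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where the eigenvalues of $F^2$ on $\Lambda_0$ are roots of unity and those on $\Lambda_1$ are not. Both summands are Hodge substructures, and $\Lambda_1\ne0$ because the height is finite. A power of $F$ fixes all divisor classes, so by the Lefschetz $(1,1)$ theorem $\Lambda_1$ is not of type $(0,0)$. Since $h^{2,0}(Y)=1$, the other summand $\Lambda_0$ is of type $(0,0)$ and is spanned by divisor classes. Specializing these to $\bar X$ and adding $L$, we obtain the theorem.
\end{proof}

\section{Powers and products}
\label{main}

\begin{thm}
\label{powers}
Let $X$ be an excellent variety of $\Kn$ type over $k$, of finite height $h$, and let $\rho$ be the Picard number of $\bar X$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $X$ is ordinary and $p$ is odd;
\item[(ii)] $\rho\in\{1,9,13,17\}$, the height $h$ is odd, $2h<23-\rho$, and $p>h+1$.
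\end{enumerate}
Then $X^r$ satisfies the full Tate conjecture for every $r\ge1$. In {\rm(ii)} one may allow even $h$, provided that $p$ splits in every imaginary quadratic subfield of the field generated by a root of $P_{X,\tr}$.
\end{thm}

\begin{thm}
\label{products}
Let $k$ have any characteristic. Let each of $X_1,\dots,X_s$ be a smooth cubic fourfold over $k$ or a variety of $\Kn$ type over $k$, where $n$ may depend on the factor. Assume that:
\begin{enumerate}
\item[(i)] each $P_{X_i}$ is irreducible, and $\Q[t]/(P_{X_i})$ has no imaginary quadratic subfield;
\item[(ii)] for $i\ne j$, no quotient of a root of $P_{X_i}$ by a root of $P_{X_j}$ is a root of unity.
\end{enumerate}
Then $X_1^{r_1}\times\dots\times X_s^{r_s}$ satisfies the full Tate conjecture for all $r_1,\dots,r_s\ge0$.
\end{thm}

Excellence is not assumed in Theorem \ref{products}. Its condition (i) holds, for instance, when the Galois group of $P_{X_i}$ is the full group of signed permutations of $11$ letters.

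\begin{cor}
\label{density}
Let $Y$ be a projective variety of $\Kn$ type over a number field $K$. There are a finite extension $K'$ of $K$ and a set of primes of $K'$ of density one at which all powers of the reduction of $Y$ satisfy the full Tate conjecture.
\end{cor}

\begin{proof}[Proof of Corollary \ref{density}]
By Theorem \ref{powers} it suffices to find $K'$ over which the ordinary primes have density one. We use the argument of \cite{BZ}. Take $\ell=47$. Choose $K'$ so that its Galois group acts trivially on $H^2(Y_{\bar K},\Z_\ell)(1)/\ell$ and so that its image on $H^2(Y_{\bar K},\Ql)(1)$ has connected Zariski closure.

Consider a prime of degree one and of good, non-ordinary reduction, with residue characteristic $p\ne\ell$. All slopes of the untwisted $H^2$ are positive, so the trace of Frobenius on it is divisible by $p$. The trace on $H^2(1)$ is then an integer of absolute value at most $23$ which is congruent to $23$ modulo $47$. So it equals $23$.

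The trace is not identically $23$ on the Galois image. Otherwise the representation would be unipotent, whereas it has non-zero Hodge--Tate weights. By connectedness and the Chebotarev theorem, the primes with trace $23$ have density zero. The primes of degree greater than one also have density zero.
\end{proof}

Both theorems rest on the following lemma. Its invariant-theoretic part is the argument of \cite{Z2,Z3}.

\begin{lem}
\label{criterion}
Let each of $X_1,\dots,X_s$ be a variety of $\Kn$ type or a smooth cubic fourfold over $k$. Suppose that the generalized eigenspaces of $F$ in $U(X_i)$ belonging to roots of unity are spanned by algebraic classes on $\bar X_i$, and that $\prod_iP_{X_i,\tr}$ is free. Then every product $Z=\prod_iX_i^{r_i}$ satisfies the full Tate conjecture.
\end{lem}

\begin{proof}[Proof of Theorems \ref{powers} and \ref{products}]
In Theorem \ref{powers}, the first hypothesis of Lemma \ref{criterion} holds by Theorem \ref{divisors}. That theorem also gives $\deg P_{X,\tr}=23-\rho$, which in case (ii) is twice one of the primes $11,7,5,3$. So $P_{X,\tr}$ is free by Theorem \ref{one}.

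In Theorem \ref{products}, the polynomials $P_{X_i}$ are not cyclotomic, because the only cyclotomic field of degree $22$ contains $\sqrt{-23}$. Hence $P_{X_i,\tr}=P_{X_i}$, and by Kronecker's theorem $X_i$ has finite height. The only eigenvalue on $U(X_i)$ which is a root of unity is the simple eigenvalue $1$, accounted for by the polarization. The second hypothesis of the lemma holds by Theorem \ref{many}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
The hypotheses are stable under finite extensions of $k$. We may thus assume that the algebraic classes in the statement, and those of Corollary \ref{genp}, are defined over $k$. It suffices to work with coefficients in $\Qbar_\ell$.

Fix $m$. By Corollary \ref{genp} and the K\"unneth formula, the odd cohomology of $\bar Z$ vanishes, and $H^{2m}(\bar Z,\Qbar_\ell)(m)$ is the sum of the images of finitely many maps
\begin{equation}
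\label{cover}
\begin{split}
U(X_{i_1})\otimes\dots\otimes U(X_{i_a})&\to H^{2m}(\bar Z,\Qbar_\ell)(m),\\
x_1\otimes\dots\otimes x_a&\mapsto c\cup\mathrm{pr}_1^*\delta_1(x_1)\cup\dots\cup\mathrm{pr}_a^*\delta_a(x_a).
\end{split}
\end{equation}
Here $a\ge0$, the class $c$ is algebraic, $\delta_j$ is an algebraic self-correspondence of $X_{i_j}$, and $\mathrm{pr}_j$ is a projection of $Z$ onto a factor $X_{i_j}$, with repetitions allowed. Each of these maps is induced by an algebraic correspondence from $X_{i_1}\times\dots\times X_{i_a}$ to $Z$, defined over $k$.

Each $U(X_i)$ has a basis consisting of algebraic classes and of one eigenvector $e_\alpha$ for each root $\alpha$ of $P_{X_i,\tr}$. So $F$ is semisimple on the sources of \eqref{cover}, and hence on the target. Moreover, every Tate class in the target is a sum of images of Tate classes. It remains to show that the Tate classes in the sources are algebraic.

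These are spanned by the tensor products of basis vectors whose eigenvalues multiply to $1$. Since $\prod_iP_{X_i,\tr}$ is free, in such a product each $e_\alpha$ occurs exactly as often as $e_{\alpha^{-1}}$. Up to a permutation of the factors, it is therefore an exterior product of algebraic classes and of classes
$$e_\alpha\otimes e_{\alpha^{-1}}\in U(X_i)\otimes U(X_i).$$

The projector $\pi_\alpha$ of $U(X_i)$ onto the line spanned by $e_\alpha$ is a polynomial in $F$. It is thus induced by a linear combination of graphs of powers of the Frobenius endomorphism, and $(\pi_\alpha\otimes1)\lambda_{X_i}$ is algebraic. As $\lambda_{X_i}$ is non-degenerate and fixed by $F$, this class is a non-zero multiple of $e_\alpha\otimes e_{\alpha^{-1}}$. This proves the lemma.
\end{proof}

\begin{rem}
\label{left}
Two kinds of Tate classes escape the method. The first comes from extra relations among the eigenvalues of one variety. For example, if $E$ contains an imaginary quadratic field $K$ in which $p$ does not split, then $N_{E/K}(\alpha)$ is a root of unity. The second comes from relations between different varieties, for example two with the same polynomial.

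The algebraicity of the Kuga--Satake correspondence would reduce both to questions about abelian varieties. We know of no proof of it for general varieties of $\Kn$ type or cubic fourfolds. A proof for K3 surfaces was announced by OpenAI in October 2026 and then withdrawn; see also \cite{LS}. Neither that announcement nor \cite{O} is used in this paper.
\end{rem}

\end{document}
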